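\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\begin{document}

\title{Discrete Riemann surfaces with complex weights converge to pairs of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A discrete Riemann surface of genus $g$ has $2g$ independent discrete holomorphic differentials. For complex weights, the continuum limit of half of them was unknown. We determine it. Consider decompositions of a polyhedral Riemann surface $X$ into small convex quadrilaterals whose diagonals cross at angles bounded away from zero. No other regularity is assumed. Along subsequences, the discrete holomorphic differentials, the Dirichlet energy, and the complete period matrix converge to those of the disjoint union of $X$ and a second Riemann surface. Every Riemann surface of the same genus occurs as the second one. We also construct a canonical discrete two-form that converges to the mean of the two hyperbolic area forms, and we prove uniform convergence for the Dirichlet problem on non-orthogonal lattices.
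\end{abstract}

\section{Introduction}

Linear discrete complex analysis imposes one Cauchy-Riemann equation on each face of a bipartite graph with quadrilateral faces. Duffin \cite{Du68} developed it on rhombic lattices, and Mercat \cite{Me01,Me07} carried it over to compact surfaces. Their equations have real weights, which correspond to faces with orthogonal diagonals. General faces lead to complex weights \cite{Me08}. For these, Bobenko and G\"unther \cite{BG17} built a theory with a Riemann bilinear identity, period matrices, and a Riemann-Roch theorem.

Everything in this theory is doubled. The constants form a two-dimensional space, there are $2g$ holomorphic differentials, and the complete period matrix $\tilde\Pi$ has size $2g\times2g$. For real weights the reason is a symmetry: if $\eps$ equals $1$ on black and $-1$ on white vertices, then $\eps\bar f$ is discrete holomorphic whenever $f$ is. Complex weights destroy this symmetry, and it is no longer clear what the second half of the theory discretizes.

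Convergence is well understood for real weights. Chelkak and Smirnov \cite{CS11} treated rhombic lattices. Skopenkov \cite{Sk13} proved uniform convergence for the Dirichlet problem on orthogonal lattices and posed the non-orthogonal case as a problem. Gurel-Gurevich, Jerison, and Nachmias \cite{GJN20} removed his regularity assumptions in the orthogonal case. Bobenko and Skopenkov \cite{BS16} proved convergence of period matrices and Abelian integrals for triangulations.

For complex weights, the closest earlier work is that of G\"unther \cite{Gu23}. Under bounds on the interior angles and on the angles between diagonals, he proved convergence of the energies of harmonic differentials with equal black and white periods, and hence of the $g\times g$ period matrix. He also obtained the resulting relations between the blocks of $\tilde\Pi$. The same Laplacian is used as a finite volume scheme, for which Domelevo and Omnes \cite{DO05} proved energy estimates under the condition on the diagonals alone. These results concern data that agree on black and white vertices. To our knowledge, the limit of the other half has not been identified for general quadrilaterals.

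We show that the other half is the complex analysis of a second Riemann surface. Let a polyhedral Riemann surface $X$ be decomposed into smaller and smaller convex quadrilaterals whose diagonals cross at angles at least $\phi$. By Theorem~\ref{th:shadow}, a subsequence determines a Beltrami coefficient $\mu$ with the sharp bound $|\mu|\le\cos\phi$, and thus a Riemann surface $X'$ that we call the \emph{shadow}. The limits of discrete holomorphic functions are, locally, exactly the expressions
\[
F_++\eps F_-,\qquad F_+\text{ holomorphic on }X,\quad F_-\text{ antiholomorphic on }X'.
\]
The discrete Dirichlet energy converges to the sum of the Dirichlet energies of the two surfaces (Theorem~\ref{th:energy}). On a closed surface, Theorem~\ref{th:periods} gives
\begin{equation}\label{eq:main}
\tilde\Pi\longrightarrow\frac12
\begin{pmatrix}
\Pi_X-\overline{\Pi_{X'}}&\Pi_X+\overline{\Pi_{X'}}\\
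\Pi_X+\overline{\Pi_{X'}}&\Pi_X-\overline{\Pi_{X'}}
\end{pmatrix},
\end{equation}
where $\Pi_X,\Pi_{X'}$ are the classical period matrices. Every $X'$ occurs for every $X$ (Theorem~\ref{th:all}). So the continuum limits of the theory are precisely the pairs of Riemann surfaces, the objects that Bers \cite{Be60} uniformized simultaneously.

There are two applications. Bobenko and G\"unther asked whether a discrete Riemann surface carries a canonical two-form analogous to the area form of constant curvature \cite[Section~4.4]{BG17}. Theorem~\ref{th:form} provides a nonnegative one that satisfies the Gauss-Bonnet formula exactly and converges to the mean of the hyperbolic area forms of $X$ and $X'$. Theorem~\ref{th:dirichlet} solves Skopenkov's problem for lattices with convex faces. We do not obtain rates of convergence, and we do not treat non-convex faces.

Our method is a discrete form of the compensated compactness of Murat and Tartar \cite{MT97}. Quasiconformal maps are a familiar tool for planar conductivities, see \cite{AIM09}. For parallelogram graphs there is an explicit second coordinate built from the reciprocals of the edge vectors \cite{BMS05,BG16}. The new point is that a weak identity for the discrete wedge product forces such a coordinate to exist in the limit on every mesh.

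Section~\ref{sec:basic} fixes the notation, and Section~\ref{sec:weak} proves the identity. The shadow is constructed in Section~\ref{sec:shadow}, and period matrices are treated in Section~\ref{sec:periods}. Sections~\ref{sec:form} and~\ref{sec:uniform} contain the applications.

\section{Basic definitions}\label{sec:basic}

We describe the meshes in Section~\ref{sec:meshes} and recall the discrete exterior calculus of \cite{BG17} in Section~\ref{sec:calculus}.

\subsection{Meshes}\label{sec:meshes}

Let $\Sigma$ be a connected oriented surface with a flat metric with isolated cone points, and let $X$ be the Riemann surface defined by this metric. The main cases are closed polyhedral surfaces, their universal covers, and planar domains. A function is called \emph{smooth} if it is smooth away from the cone points and constant near each of them. Such functions are locally dense both among continuous functions and in $H^1$.

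\begin{definition}
A \emph{mesh} $\Lambda$ is a bipartite quad-decomposition of $\Sigma$, or of a part of it, whose faces are isometric to strictly convex Euclidean quadrilaterals. A face $Q$ with vertices $b_-,w_-,b_+,w_+$ in counterclockwise order has the \emph{black diagonal} $e=b_+-b_-$, the \emph{white diagonal} $e^*=w_+-w_-$, the \emph{weight} $\rho_Q=-ie^*/e$, and the angle $\varphi_Q=\arg(e^*/e)\in(0,\pi)$.

Let $0<\phi\le\pi/2$. A sequence of meshes $\Lambda_n$ is \emph{$\phi$-admissible} if all angles satisfy $\phi\le\varphi_Q\le\pi-\phi$, the maximal diameter $h_n$ of a face tends to zero, and each compact subset of $\Sigma$ is covered for large $n$.
\end{definition}

Faces may be arbitrarily thin, neighboring faces may have very different sizes, and vertex degrees may be unbounded. From now on, $(\Lambda_n)$ is $\phi$-admissible. Constants $C$ never depend on $n$, and we often omit the index $n$.

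\subsection{Discrete differentials}\label{sec:calculus}

A \emph{discrete differential} $\omega$, called a one-form of type $\Diamond$ in \cite{BG17}, assigns complex numbers $\omega(e),\omega(e^*)$ to the oriented diagonals of each face. We identify it with the one-form that is constant on each face and has these integrals along the diagonals. The discrete wedge product, Hodge star, and scalar product then become the classical ones:
\begin{equation}\label{eq:wedge}
\int_Q\omega\wedge\omega'=\frac12\big(\omega(e)\omega'(e^*)-\omega(e^*)\omega'(e)\big),\qquad
\langle\omega,\omega'\rangle=\int\omega\wedge\star\bar\omega'.
\end{equation}
We write $\omega\wedge\star\bar\omega=|\omega|^2dA$. By the angle condition, $|\omega|$ is comparable to $|\omega(e)|/|e|+|\omega(e^*)|/|e^*|$, and $\area(Q)$ is comparable to $|e||e^*|$.

For a function $f$ on the vertices, $df$ is given by its increments along the diagonals. A discrete differential is \emph{closed} at a vertex if its integral along the cycle of diagonals around this vertex vanishes. Closed differentials are locally of the form $df$, where $f$ is unique up to a \emph{biconstant} function, that is, one constant for each color. If $f$ has finite support and $\omega$ is closed there, summation by parts gives
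\begin{equation}\label{eq:stokes}
\sum_Q df(e)\,\omega(e^*)=0=\sum_Q df(e^*)\,\omega(e).
\end{equation}
Conversely, $\omega$ is closed if $\int df\wedge\omega=0$ for all finitely supported $f$.

The differential $\omega$ is \emph{discrete holomorphic} if it is closed and of type $(1,0)$, that is, $\star\omega=-i\omega$. A function is \emph{discrete harmonic} at a vertex if $\star df$ is closed there. This is the Euler-Lagrange equation of $\|df\|^2$, and it makes $df+i\star df$ discrete holomorphic.

\begin{definition}
Let $\eps=1$ on black and $\eps=-1$ on white vertices. For one-forms, $\eps$ denotes the pointwise linear map with $(\eps\omega)(e)=\omega(e)$ and $(\eps\omega)(e^*)=-\omega(e^*)$ on each face. Thus $d(\eps f)=\eps\,df$.
\end{definition}

The map $\eps$ is real and uniformly bounded. In a Euclidean coordinate in which $e$ is real, $\eps\,dz=i\cot\varphi_Q\,dz+(1-i\cot\varphi_Q)\,d\bar z$. Hence
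\begin{equation}\label{eq:distortion}
|\eps\eta|^2\le\frac{1+\cos^2\phi}{1-\cos^2\phi}\,|\eta|^2\qquad\text{for every one-form $\eta$ of type }(1,0).
\end{equation}

\section{Weak limits}\label{sec:weak}

In this section, we prove compactness for functions of bounded energy and compute the limit of the discrete wedge product.

\subsection{Compactness}

The white diagonal cuts each face into two triangles, each containing one black vertex. Giving each triangle the value of $f$ at that vertex defines a step function $f^B$. Exchanging the colors defines $f^W$.

\begin{definition}
Let $U\subseteq\Sigma$ be open. We write $f_n\to F=(F_+,F_-)$ on $U$ if $df_n$ is bounded in $L^2_{\rm loc}(U)$ and
\[f_n^B\to F_++F_-,\qquad f_n^W\to F_+-F_-\qquad\text{in }L^2_{\rm loc}(U).\]
For discrete differentials, we write $\omega_n\to\xi=(\alpha,\beta)$ if $\omega_n\wto\alpha$ and $\eps\omega_n\wto\beta$ weakly in $L^2_{\rm loc}(U)$.
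\end{definition}

The function $f^B$ jumps only across white diagonals, and the jump is $df(e)$. So its total variation in an open set $W$ is at most $C\int_{W^h}|df|\,dA$, where $W^h$ is the $h$-neighborhood of $W$. If $W$ is a bounded Lipschitz domain and $m$ is the mean of $f^B$ on $W$, the Sobolev-Poincar\'e inequality for functions of bounded variation \cite{AFP00} gives
\begin{equation}\label{eq:poincare}
\|f^B-m\|_{L^2(W)}\le C_W\,\area(W^h)^{1/2}\,\|df\|_{L^2(W^h)}.
\end{equation}
The constant $C_W$ is invariant under scaling of $W$. The same holds for $f^W$.

\begin{proposition}\label{prop:compact}
\begin{enumerate}
\item Let $U$ be connected and $df_n$ be bounded in $L^2_{\rm loc}(U)$. After adding biconstant functions, a subsequence of $f_n$ converges on $U$.
\item If $f_n\to F$, then $F_\pm\in H^1_{\rm loc}$ and $df_n\to dF=(dF_+,dF_-)$.
\item If closed discrete differentials converge to $(\alpha,\beta)$, then $\alpha$ and $\beta$ are closed. On a closed surface, the black periods converge to the periods of $\alpha+\beta$, and the white periods to those of $\alpha-\beta$.
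\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:poincare}, suitable constants make $f_n^B$ bounded in $L^2_{\rm loc}$. Cover a compact set by squares of side $r$ in bi-Lipschitz charts. For $h_n\le r$, \eqref{eq:poincare} shows that $f_n^B$ is within $Cr$ in $L^2$ of the step function formed by its means on the squares. These step functions lie in a bounded subset of a finite-dimensional space. Since $r$ is arbitrary, $f_n^B$ is precompact. The same argument applies to $f_n^W$.

(2) Let $\eta$ be a smooth one-form with compact support away from the cone points. The form $df+\eps\,df$ has the values $2df(e)$ and $0$ on the two diagonals. By \eqref{eq:wedge},
\[
-\int f^Bd\eta=\sum_Q df(e)\int_{e^*}\eta=\int(df+\eps\,df)\wedge\eta+O(h).
\]
Thus $df_n+\eps\,df_n\wto d(F_++F_-)$. Likewise, $df_n-\eps\,df_n\wto d(F_+-F_-)$. Isolated points are removable for $H^1$.

(3) Apply (1) and (2) to primitives, locally or on the universal cover. The black periods are the increments of $f_n^B$ under deck transformations, and the white periods are those of $f_n^W$.
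\end{proof}

\begin{example}
Let $\psi$ be smooth, and let $d_n\psi$ be the differential of its restriction to the vertices. By the angle condition, $d_n\psi=d\psi+O(h_n)$ locally uniformly. So $\psi\to(\psi,0)$ and $\eps\psi\to(0,\psi)$. In particular, $\eps\,d\psi\wto0$. Taking local coordinates for $\psi$ and using that $\eps$ is bounded, we get
\begin{equation}\label{eq:epszero}
\eps\eta\wto0\qquad\text{for every fixed one-form }\eta\in L^2_{\rm loc}.
\end{equation}
\end{example}

\subsection{The limit of the wedge product}

For pairs $\xi=(\alpha,\beta)$ and $\xi'=(\alpha',\beta')$, we set
\[\xi\wedge\xi':=\alpha\wedge\alpha'-\beta\wedge\beta'.\]

\begin{proposition}\label{prop:divcurl}
Let $\omega_n\to\xi$ and $\omega_n'\to\xi'$ be closed discrete differentials on $U$. For every continuous $\psi$ with compact support in $U$,
\[\int\psi\,\omega_n\wedge\omega_n'\longrightarrow\int\psi\,\xi\wedge\xi'.\]
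\end{proposition}

\begin{proof}
The products are bounded in $L^1_{\rm loc}$. So we may assume that $\psi$ is smooth and supported in a disk on which $\omega_n=df_n$ and $f_n\to F$. Let $[u]$ be the mean of the values of $u$ at the two black vertices of a face. Then $d(\psi f)(e)=[\psi]\,\omega(e)+[f]\,d_n\psi(e)$. By \eqref{eq:stokes} and \eqref{eq:wedge},
\[
\sum_Q[\psi]\,\omega(e)\,\omega'(e^*)=-\sum_Q[f]\,d_n\psi(e)\,\omega'(e^*)=-\int[f]\,d_n\psi\wedge(\omega'-\eps\omega').
\]
Since $|[f]-f^B|\le h|df|$, the functions $[f_n]$ converge strongly to $F_++F_-$. The forms $\omega_n'-\eps\omega_n'$ converge weakly to the closed form $\alpha'-\beta'$. Integrating by parts in the limit, we obtain
\[
\sum_Q[\psi]\,\omega(e)\,\omega'(e^*)\longrightarrow\int\psi\,(\alpha+\beta)\wedge(\alpha'-\beta').
\]
Exchange $\omega$ and $\omega'$, subtract, and divide by two. By \eqref{eq:wedge}, the left side becomes $\int\psi\,\omega\wedge\omega'+O(h)$. The right side becomes $\int\psi\,(\alpha\wedge\alpha'-\beta\wedge\beta')$.
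\end{proof}

\section{The shadow surface}\label{sec:shadow}

We construct the second Riemann surface in Section~\ref{sec:construction} and identify the limit of the energy in Section~\ref{sec:energy}. We use two classical facts \cite{AIM09}. First, a measurable Beltrami coefficient $\mu$ on $X$ with $\|\mu\|_\infty<1$ defines a Riemann surface $X_\mu$, whose holomorphic functions are the $H^1_{\rm loc}$ solutions of $w_{\bar z}=\mu w_z$. Second, a nonconstant $H^1_{\rm loc}$ function on a domain with $|w_{\bar z}|\le k|w_z|$ for some $k<1$ has $w_z\ne0$ almost everywhere.

\subsection{Limits of discrete holomorphic differentials}\label{sec:construction}

\begin{theorem}\label{th:shadow}
Every $\phi$-admissible sequence has a subsequence for which there is a Beltrami coefficient $\mu$ with $\|\mu\|_\infty\le\cos\phi$ and the following properties, where $X'=X_\mu$.
\begin{enumerate}
\item If discrete holomorphic differentials converge to $(\alpha,\beta)$ on an open set, possibly along a further subsequence, then $\alpha$ is holomorphic on $X$ and $\beta$ is antiholomorphic on $X'$.
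\item Conversely, every such pair $(\alpha,\beta)$ is, near each point of its domain, a limit of discrete holomorphic differentials.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Constraints on the limits.} Let $\omega_n\to(\alpha,\beta)$ be discrete holomorphic. The form $\alpha$ is closed and of type $(1,0)$, so it is holomorphic on $X$ by Weyl's lemma. If $\omega_n'\to(\alpha',\beta')$ is a second such sequence, then $\omega_n\wedge\omega_n'=0$ and $\alpha\wedge\alpha'=0$. Proposition~\ref{prop:divcurl} therefore gives
\begin{equation}\label{eq:parallel}
\beta\wedge\beta'=0\qquad\text{almost everywhere.}
\end{equation}
Next, put $\eta_n=\omega_n-\alpha$. These forms are of type $(1,0)$, they tend weakly to zero, and $\eps\eta_n\wto\beta$ by \eqref{eq:epszero}. Since $|\omega_n|^2dA=i\omega_n\wedge\bar\omega_n$, Proposition~\ref{prop:divcurl} shows for continuous $\psi\ge0$ with compact support that
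\[
\int\psi|\eta_n|^2dA=\int\psi\,(i\omega_n\wedge\bar\omega_n-i\alpha\wedge\bar\alpha)+o(1)\longrightarrow\int\psi\,i\bar\beta\wedge\beta.
\]
Write $\bar\beta=p\,dz+q\,d\bar z$. By \eqref{eq:distortion} and weak lower semicontinuity of $\int\psi|\cdot|^2dA$,
\[
|p|^2+|q|^2\le\frac{1+\cos^2\phi}{1-\cos^2\phi}\,\big(|p|^2-|q|^2\big)
\]
almost everywhere. This is equivalent to
\begin{equation}\label{eq:qc}
|q|\le\cos\phi\,|p|.
\end{equation}

\emph{Step 2: A source of limits.} Let $U$ be a relatively compact Lipschitz disk, and let real functions $g_n$ converge to $G$ on a connected neighborhood of $\bar U$. Let $f_n$ minimize the energy among the real functions that equal $g_n$ at all vertices outside $U$. Then $f_n$ has bounded energy and is discrete harmonic in $U$. So $\zeta_n=df_n+i\star df_n$ is discrete holomorphic in $U$ and bounded in $L^2$. By Proposition~\ref{prop:compact}, along a subsequence,
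\begin{equation}\label{eq:source}
f_n\to F,\qquad\zeta_n\to\xi,\qquad\re\xi=dF,\qquad F_\pm-G_\pm\in H^1_0(U).
\end{equation}

\emph{Step 3: The Beltrami coefficient.} Cover $\Sigma$ by countably many such disks $U_j$. In each, apply Step~2 with $g_n=\eps\psi_j$, where $\psi_j$ is smooth, real, and nonconstant on $\partial U_j$. Pass to a diagonal subsequence. The resulting limit $(\alpha_j,\beta_j)$ has $\beta_j\not\equiv0$, because $F_-$ has nonconstant boundary values.

The closed form $\bar\beta_j=p_j\,dz+q_j\,d\bar z$ satisfies \eqref{eq:qc}, so $p_j\neq0$ almost everywhere in $U_j$. By \eqref{eq:parallel}, the quotients $q_j/p_j$ agree on overlaps. They define $\mu$, and $|\mu|\le\cos\phi$. For any other limit $(\alpha,\beta)$, \eqref{eq:parallel} shows that $\bar\beta$ is a pointwise multiple of $dz+\mu\,d\bar z$. Being closed, it is holomorphic on $X'$. This proves (1).

\emph{Step 4: The converse.} Near a given point, write $(\alpha,\beta)=d\Phi$, and let $G=\re\Phi$. Approximate $G_\pm$ in $H^1$ by smooth functions $\psi_\pm$. Letting the approximation improve slowly with $n$, we obtain functions $g_n=\psi_++\eps\psi_-$ with $g_n\to G$. Apply Step~2 in a small disk $U$. By (1) and \eqref{eq:source}, $F_+$ is harmonic on $X$ and $F_-$ is harmonic on $X'$. They have the same boundary values as the harmonic functions $G_\pm$, so $F=G$. A holomorphic or antiholomorphic differential is determined by its real part. Hence every subsequential limit of $\zeta_n$ equals $(\alpha,\beta)$.
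\end{proof}

\begin{definition}
If (1) and (2) hold for a sequence of meshes, we call $X'$ its \emph{shadow}. We put $Y:=X\sqcup\overline{X'}$, where the bar reverses the orientation.
\end{definition}

From now on, pairs $F$ and $\xi$ are functions and differentials on $Y$. Our product $\xi\wedge\xi'$ is the wedge product of $Y$, summed over its two sheets. If $\star'$ is the Hodge star of $X'$, then
\[
\star\xi=(\star\alpha,-\star'\beta),\qquad\xi\wedge\star\bar\xi=\alpha\wedge\star\bar\alpha+\beta\wedge\star'\bar\beta.
\]
The limits in Theorem~\ref{th:shadow} are the holomorphic differentials of $Y$. For discrete holomorphic $\omega_n\to\xi$, Proposition~\ref{prop:divcurl} gives
\begin{equation}\label{eq:density}
\omega_n\wedge\star\bar\omega_n\longrightarrow\xi\wedge\star\bar\xi\qquad\text{weakly as measures.}
\end{equation}

\begin{example}
On the lattice generated by $a,b\in\C$, the function with the value $\eps\cdot(k/a+l/b)$ at $ka+lb$ is discrete holomorphic: both difference quotients on a face equal $1/(ab)$, or both equal $-1/(ab)$. Under refinement, it shows that
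\[sa+tb\longmapsto sa/|a|^2+tb/|b|^2\]
is a conformal coordinate of the shadow. So if $\Sigma$ is glued from parallelograms that are subdivided regularly, then $X'$ is glued from parallelograms with the same angles and reciprocal side lengths.

For rectangles with $a=h$ and $b=irh$, the coordinate is $x+iy/r^2$. Thus $\mu=(r^2-1)/(r^2+1)$, and $|\mu|=|\cos\varphi_Q|$. The bound in Theorem~\ref{th:shadow} is therefore sharp. Rotating the rectangles, we obtain every constant $\mu$ with $|\mu|<1$.
\end{example}

\begin{remark}
If the diagonals are orthogonal, then $\mu=0$, and no subsequence is needed. In general it is needed, since one may alternate between two aspect ratios.
\end{remark}

\subsection{The Dirichlet energy}\label{sec:energy}

Suppose that the sequence has a shadow. A \emph{test sequence} $\tau_n$ is a finite sum of terms $\psi\zeta_n$. Here $\zeta_n$ is a convergent sequence of discrete holomorphic or antiholomorphic differentials on an open set, and $\psi$ is continuous with compact support in that set. We evaluate $\psi$ at one point of each face, so that $\tau_n$ is a discrete differential.

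By Theorem~\ref{th:shadow}~(2), the limits $\tau$ of test sequences are dense in the space $L^2(Y)$ of square integrable differentials. Those built from holomorphic $\zeta_n$ alone are dense among the differentials of type $(1,0)$. Since $\star\bar\zeta_n=\pm i\bar\zeta_n$ is closed, Proposition~\ref{prop:divcurl} gives
\begin{equation}\label{eq:test}
\int\omega_n\wedge\tau_n\to\int\xi\wedge\tau,\qquad\langle\omega_n,\tau_n\rangle\to\langle\xi,\tau\rangle
\end{equation}
whenever $\omega_n\to\xi$ is closed or is itself a test sequence.

\begin{theorem}\label{th:energy}
Let $(\Lambda_n)$ have the shadow $X'$.
\begin{enumerate}
\item If closed discrete differentials $\omega_n$ converge to $\xi$, then $\liminf\|\omega_n\|\ge\|\xi\|$.
\item Let $\Sigma$ be closed. For every $F\in H^1(Y)$, there are $f_n\to F$ with
\[\|df_n\|^2\longrightarrow\|dF\|^2=\int dF_+\wedge\star d\bar F_++\int dF_-\wedge\star'd\bar F_-.\]
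\end{enumerate}
Thus, on a closed surface, the discrete Dirichlet energy $\Gamma$-converges to that of $Y$.
\end{theorem}

\begin{proof}
(1) Pass to the limit in $\|\omega_n\|^2\ge2\re\langle\omega_n,\tau_n\rangle-\|\tau_n\|^2$ by \eqref{eq:test}, and take the supremum over $\tau$.

(2) Choose a test sequence with $\|\tau-dF\|\le\delta$, and let $df_n$ be the orthogonal projection of $\tau_n$ onto the exact discrete differentials. Their orthogonal complement consists of the $\star\omega$ with $\omega$ closed. Hence
\[\|\tau_n-df_n\|=\Big|\int\tau_n\wedge\omega_n\Big|\]
for some closed $\omega_n$ with $\|\omega_n\|\le1$. Along a subsequence, $\omega_n\to\xi$, where $\xi$ is closed and $\|\xi\|\le1$ by (1). Since $\int dF\wedge\xi=0$, the integral tends to $\int(\tau-dF)\wedge\xi$. So $\limsup\|\tau_n-df_n\|\le\delta$.

It follows that $\limsup\|df_n\|\le\|dF\|+2\delta$. Normalize $f_n^B$ and $f_n^W$ to have the means of $F_++F_-$ and $F_+-F_-$. Then every subsequential limit of $f_n$ is within $C\delta$ of $F$ in $H^1$. Let $\delta$ tend to zero slowly with $n$, and use (1).
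\end{proof}

\begin{remark}
On a closed surface, consider the real Gaussian field with density proportional to $\exp(-\|df\|^2/2)$, modulo biconstant functions. The variance of a linear functional $\ell$ is $\max_f\,(2\ell(f)-\|df\|^2)$. For integrals of $f^B$ and $f^W$ against functions of mean zero, these maxima converge by Theorem~\ref{th:energy} and Proposition~\ref{prop:compact}. So the finite-dimensional distributions of $(f^B\pm f^W)/2$ converge to those of independent Gaussian free fields on $X$ and on $X'$.
\end{remark}

\section{Discrete period matrices}\label{sec:periods}

Throughout this section, $\Sigma$ is closed of genus $g\ge1$ with a fixed canonical homology basis. We compute the limit of the complete period matrix in Section~\ref{sec:limit} and show in Section~\ref{sec:all} that the shadow is arbitrary.

\subsection{The limit of the complete period matrix}\label{sec:limit}

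By \cite[Section~6]{BG17}, there is a unique discrete holomorphic differential with given black and white $a$-periods. Let $\omega_k^B$ have black $a_j$-periods $\delta_{jk}$ and vanishing white $a$-periods, and define $\omega_k^W$ with the colors exchanged. Let $\Pi^{W,B}$ be the matrix of white $b$-periods of the $\omega_k^B$, and similarly for the other colors. The \emph{complete discrete period matrix} is
\[
\tilde\Pi=\begin{pmatrix}\Pi^{B,W}&\Pi^{B,B}\\ \Pi^{W,W}&\Pi^{W,B}\end{pmatrix}.
\]
Let $\alpha_k$ and $\alpha_k'$ be the normalized holomorphic differentials of $X$ and $X'$.

\begin{theorem}\label{th:periods}
If $(\Lambda_n)$ has the shadow $X'$, then
\[
\omega_k^B+\omega_k^W\to(\alpha_k,0),\qquad\omega_k^B-\omega_k^W\to(0,\overline{\alpha_k'}),
\]
and $\tilde\Pi$ converges as in \eqref{eq:main}.
\end{theorem}

\begin{proof}
We first show that discrete holomorphic differentials with bounded black and white $a$-periods are bounded in $L^2$. Otherwise, there is a sequence of norm one whose $a$-periods tend to zero. A subsequence converges to a holomorphic differential on $Y$. This limit has norm one by \eqref{eq:density} and vanishing $a$-periods by Proposition~\ref{prop:compact}~(3), which is impossible.

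So $\omega_k^B\pm\omega_k^W$ has subsequential limits. They are holomorphic on $Y$, and their $a$-periods identify them as the stated pairs. Thus $\omega_k^B\to\frac12(\alpha_k,\overline{\alpha_k'})$ and $\omega_k^W\to\frac12(\alpha_k,-\overline{\alpha_k'})$. Applying Proposition~\ref{prop:compact}~(3) to the $b$-periods gives \eqref{eq:main}.
\end{proof}

\subsection{Every shadow occurs}\label{sec:all}

\begin{theorem}\label{th:all}
Let $\mu$ be any Beltrami coefficient on $X$ with $\|\mu\|_\infty<1$. For some $\phi>0$, there is a $\phi$-admissible sequence of meshes of $\Sigma$ with the shadow $X_\mu$.
\end{theorem}

\begin{proof}
Fix an acute triangulation of $\Sigma$, which exists by \cite{BZ60}. Take finitely many disjoint closed disks in the interiors of its triangles. On each, prescribe a constant Beltrami coefficient of modulus at most $\|\mu\|_\infty$. We first realize these constants.

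Subdivide every triangle into $n^2$ congruent triangles. Delete the nodes within distance $1/n$ of the disks. In each disk, insert the nodes of a rectangular lattice with shorter side $1/n$, whose shape and direction give the prescribed constant as in the example of Section~\ref{sec:construction}. Near the disks, take the Delaunay decomposition of the new set of nodes.

Acute triangular lattices and rectangular lattices are their own Delaunay decompositions. So other cells appear only within distance $O(1/n)$ of the boundary circles. We triangulate these cells. The nodes are $c/n$-separated and $C/n$-dense, so the angles of all triangles are bounded below.

Now join the centroid of each cell to the midpoints of its sides. This gives a mesh whose white vertices are the midpoints. Rectangles are cut into similar rectangles. In a triangle, the diagonals of each new face are parallel to a median and to the side that it bisects. Hence the sequence is $\phi$-admissible, where $\phi$ depends only on the fixed triangulation and on $\|\mu\|_\infty$. A subsequence has a shadow, and its Beltrami coefficient takes the prescribed values in the disks.

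By the theorems of Vitali and Lebesgue, we obtain in this way $\phi$-admissible sequences with shadows $X_{\mu_m}$, where $|\mu_m|\le\cos\phi$ and $\mu_m\to\mu$ in measure. Let $\gamma_m$ and $\gamma$ be the first normalized holomorphic differentials of $X_{\mu_m}$ and $X_\mu$. The $\gamma_m$ are bounded in $L^2$, because the surfaces are uniformly quasiconformal to $X$. Each weak limit is closed, is a multiple of $dz+\mu\,d\bar z$, and has the $a$-periods of $\gamma$. So $\gamma_m\wto\gamma$.

Along the $m$-th sequence, $\eps(\omega_1^B-\omega_1^W)\wto\bar\gamma_m$ by Theorem~\ref{th:periods}. By \eqref{eq:density}, the norms are eventually bounded independently of $m$. The weak topology is metrizable on bounded sets. We can therefore pick one mesh from each sequence such that $h\to0$ and $\eps(\omega_1^B-\omega_1^W)\wto\bar\gamma$. A subsequence has a shadow, on which $\gamma$ is holomorphic. Since $\gamma\ne0$ almost everywhere, this shadow is $X_\mu$.
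\end{proof}

\begin{corollary}
The limit points of $\tilde\Pi$ along admissible sequences of meshes of $\Sigma$ are exactly the matrices \eqref{eq:main}, where $X'$ ranges over all marked Riemann surfaces of genus $g$. Along a $\phi$-admissible sequence, $\tilde\Pi$ is bounded, and every shadow has Teichm\"uller distance at most $\log\cot(\phi/2)$ from $X$.
\end{corollary}

\begin{proof}
Every marked Riemann surface of genus $g$ is of the form $X_\mu$. Now combine Theorems~\ref{th:shadow}, \ref{th:periods}, and~\ref{th:all}, and note that $(1+\cos\phi)/(1-\cos\phi)=\cot^2(\phi/2)$.
\end{proof}

\begin{remark}
In particular, the conjugate of $\Pi^{B,B}-\Pi^{B,W}$ approaches the locus of Jacobians, which has positive codimension for $g\ge4$. The surface $Y$ also accounts for the numbers in \cite{BG17}. It has two independent constants and $2g$ holomorphic differentials, and the constant in its Riemann-Roch formula is $2-2g$.
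\end{remark}

\section{A canonical two-form}\label{sec:form}

In this section, $\Lambda$ is at first any compact discrete Riemann surface of genus $g\ge2$, given by weights with positive real part. Types and norms of discrete differentials depend only on the weights. Our definition follows Kazhdan's description of the hyperbolic metric by Bergman kernels. Shokrieh and Wu \cite{SW19} used the same idea for metric graphs.

\begin{definition}
Let $\mathcal H$ be the Hilbert space of square integrable discrete holomorphic differentials on the universal cover of $\Lambda$, and let $(\omega_j)$ be an orthonormal basis. For a face $Q$ with a lift $\tilde Q$, the \emph{canonical two-form} is
\[\Omega_\Lambda(Q):=2\pi\sum_j\int_{\tilde Q}\omega_j\wedge\star\bar\omega_j.\]
\end{definition}

Up to the factor $2\pi$, this is a diagonal entry of the orthogonal projection onto $\mathcal H$. So it depends neither on the basis nor on the lift.

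\begin{theorem}\label{th:form}
\begin{enumerate}
\item For every compact discrete Riemann surface of genus $g\ge2$, we have $\sum_Q\Omega_\Lambda(Q)=2\pi(2g-2)$.
\item If a sequence of meshes of a closed surface of genus $g\ge2$ has the shadow $X'$, then $\Omega_{\Lambda_n}$ converges weakly to $\frac12(dA_X+dA_{X'})$. Here $dA_X$ and $dA_{X'}$ are the area forms of the metrics of curvature $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\partial f$ be the $(1,0)$-part of $df$ on the universal cover. For finitely supported $f$, \eqref{eq:stokes} gives $\int df\wedge d\bar f=0$, so $\|\partial f\|^2=\frac12\|df\|^2$. This extends to square summable $f$, and therefore $\partial$ is injective on such functions. A form $\omega$ of type $(1,0)$ satisfies $\langle\omega,\partial f\rangle=i\int\omega\wedge d\bar f$. So $\mathcal H$ is the orthogonal complement of the image of $\partial$ among the forms of type $(1,0)$.

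We use the von Neumann dimension with respect to the deck group $G$. It is additive and is preserved by injective equivariant operators with dense image \cite{Lu02}. Hence
\[\frac1{2\pi}\sum_Q\Omega_\Lambda(Q)=\dim_G\mathcal H=\#\text{faces}-\#\text{vertices}=2g-2.\]

(2) The lifted meshes have the lifted shadow. We first claim that finitely supported functions on them satisfy
\begin{equation}\label{eq:gap}
\|f^B\|_{L^2}+\|f^W\|_{L^2}\le C\|df\|.
\end{equation}
Choose a bounded Lipschitz domain $W$ whose translates cover $\tilde\Sigma$, and let $m_\gamma$ be the mean of $f^B$ on $\gamma W$. By \eqref{eq:poincare}, the sums
\[\sum_\gamma\|f^B-m_\gamma\|^2_{L^2(\gamma W)}\quad\text{and}\quad\sum_{\gamma,s}|m_{\gamma s}-m_\gamma|^2\]
are at most $C\|df\|^2$, where $s$ runs through a finite set of generators of $G$. Since $G$ is not amenable, a multiple of the second sum bounds $\sum|m_\gamma|^2$. This proves \eqref{eq:gap}.

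Let $\xi$ be a square integrable holomorphic differential on $\tilde Y$. Choose a test sequence of type $(1,0)$ with $\|\tau-\xi\|\le\delta$. By the proof of (1), the distance from $\tau_n$ to $\mathcal H_n$ equals
\[\sqrt2\,\sup\Big\{\Big|\int\tau_n\wedge d\bar f\Big| : f\text{ finitely supported},\ \|df\|\le1\Big\}.\]
By \eqref{eq:gap} and Theorem~\ref{th:energy}~(1), almost maximizing functions have subsequential limits $F$ with $F_\pm\in H^1(\tilde\Sigma)$ and $\|dF\|\le1$. Compactly supported functions are dense in $H^1(\tilde\Sigma)$, so $\int\xi\wedge d\bar F=0$. By \eqref{eq:test}, the distance is at most $2\delta$ for large $n$.

Apply this to the first $N$ elements $\xi_j$ of an orthonormal basis of such differentials, and let $\omega_n^j\in\mathcal H_n$ be the projections of their test sequences. By \eqref{eq:test}, the Gram matrix of the $\omega_n^j$ is within $C_N\delta$ of the identity for large $n$. Bessel's inequality then shows that $2\pi\sum_j\omega_n^j\wedge\star\bar\omega_n^j$ has mass at most $(1+C_N\delta)\Omega_{\Lambda_n}(Q)$ on each face.

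Let $\psi\ge0$ be continuous with compact support in $\tilde\Sigma$. Use \eqref{eq:test} again, and let $\delta\to0$ and then $N\to\infty$. This gives
\[
\liminf\int\psi\,\Omega_{\Lambda_n}\ge2\pi\sum_{j=1}^\infty\int\psi\,\xi_j\wedge\star\bar\xi_j=\frac12\int\psi\,(dA_X+dA_{X'}),
\]
because the Bergman density of the unit disk is $1/(\pi(1-|z|^2)^2)$. So every weak limit of $\Omega_{\Lambda_n}$ dominates $\frac12(dA_X+dA_{X'})$. Both measures have total mass $2\pi(2g-2)$ on $\Sigma$, and hence they are equal.
\end{proof}

\begin{remark}
For orthogonal diagonals, the limit is the hyperbolic area form of $X$ itself. The form $\Omega_\Lambda$ may vanish on single faces. This happens if a finitely supported function on the cover fails to be discrete holomorphic at exactly one face, as in the example of \cite[Section~7.2]{BG17}. So $\Omega_\Lambda$ cannot always serve as the nowhere vanishing form that enters the Hodge star on functions in \cite{BG17}.
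\end{remark}

\section{Uniform convergence}\label{sec:uniform}

Discrete harmonic functions with complex weights need not obey the maximum principle. We replace it by Widman's hole-filling argument \cite{Wi71}. Here we add the regularity assumptions of \cite{Sk13}.

\begin{definition}
An admissible sequence is \emph{uniform} if $C^{-1}\le|\rho_Q|\le C$ for all faces and every disk of radius $h_n$ meets at most $C$ faces.
\end{definition}

Let $D\subset\C$ be a Jordan domain. Let $(\Lambda_n)$ be a uniform admissible sequence of finite planar meshes that eventually cover each compact subset of $D$. Suppose that the faces of $\Lambda_n$ fill a Jordan polygon $D_n$ and that $\partial D_n\to\partial D$ in the Hausdorff metric. Given smooth real functions $g_\pm$ on $\C$, let $f_n$ be discrete harmonic at the interior vertices and equal to $g_++\eps g_-$ at the boundary vertices. It is the unique minimizer of the energy with these boundary values.

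\begin{theorem}\label{th:dirichlet}
Let $F_+$ be continuous on $\C$, harmonic in $D$, and equal to $g_+$ outside $D$.
\begin{enumerate}
\item If $g_-=0$, then $\max|f_n-F_+|\to0$, where the maximum is taken over all vertices.
\item If the sequence has the shadow $X'$ in $D$, then $\max|f_n-F_+-\eps F_-|\to0$. Here $F_-$ is continuous on $\C$, harmonic on $X'$, and equal to $g_-$ outside $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g=g_++\eps g_-$ and $u=f_n-g$. We have $|dg|\le C$, and $\langle du,d\psi\rangle=-\langle dg,d\psi\rangle$ for all $\psi$ vanishing at the boundary vertices. In particular, $\|du\|\le C$. Extend $u^B$, $u^W$, and $du$ by zero outside $D_n$. This creates no new jumps, so \eqref{eq:poincare} holds in the whole plane.

Let $B_r$ be the disks around an arbitrary point, and put $E(r)=\|du\|^2_{L^2(B_r)}$. Suppose that $10h\le r<\operatorname{diam}(D_n)/8$. Let $A=B_{4r}\setminus B_r$ and $A'=B_{7r/2}\setminus B_{3r/2}$. We choose a biconstant function $c$ such that
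\begin{equation}\label{eq:annulus}
\|u^B-c^B\|_{L^2(A')}+\|u^W-c^W\|_{L^2(A')}\le Cr\|du\|_{L^2(A)}.
\end{equation}
If $\partial D_n$ misses $B_{3r}$, we take the means on $A'$ and use \eqref{eq:poincare}. Otherwise, we take $c=0$. In that case $\partial D_n$ meets every circle with radius between $3r$ and $7r/2$. On almost every such circle, $u^B$ vanishes somewhere and is therefore bounded by the sum of its jumps. Integrating over the radius, we see that the mean of $|u^B|$ on the union of these circles is at most $C\|du\|_{L^2(A)}$. The same holds for $u^W$, and \eqref{eq:annulus} follows from \eqref{eq:poincare}.

Let $\chi$ equal $1$ on $B_{2r}$ and $0$ outside $B_{3r}$, with $0\le\chi\le1$ and $|d\chi|\le C/r$. In both cases, $\psi=\chi(u-c)$ vanishes at the boundary vertices. On the faces contained in $B_{2r}$, we have $d\psi=du$. The other faces on which $d\psi\ne0$ lie in $A'$, and there
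\[|d\psi|\le C\big(|du|+r^{-1}|u^B-c^B|+r^{-1}|u^W-c^W|\big).\]
Insert $\psi$ into the equation for $u$, and use \eqref{eq:annulus} and $|\langle dg,d\psi\rangle|\le Cr\|d\psi\|$. This gives
\[E(r)\le C\big(E(4r)-E(r)\big)+Cr^2,\qquad\text{so}\qquad E(r)\le\frac{C}{C+1}E(4r)+r^2.\]
By iteration, $E(r)\le Cr^{2\kappa}$ for some $\kappa>0$ and all $r\ge h$.

By \eqref{eq:poincare}, the means of $u^B$ on two overlapping disks with radii comparable to $r\ge h$ differ by at most $Cr^\kappa$. Now we use uniformity. Since $|e|^2\le C\area(Q)$, each jump of $u^B$ is at most $Ch^\kappa$. A disk of radius $h$ meets boundedly many faces, so $u^B$ oscillates by at most $Ch^\kappa$ on it. Summing over dyadic scales, we obtain
\[|u^B(x)-u^B(y)|\le C(|x-y|+h)^\kappa\qquad\text{for all }x,y\in\C,\]
and the same for $u^W$.

Hence subsequences of $u^B$ and $u^W$ converge uniformly to continuous functions. These vanish outside $D$, because $\partial D_n\to\partial D$. Pass to a subsequence with a shadow, and apply Theorem~\ref{th:shadow}~(1) to $df_n+i\star df_n$. It shows that the two components of the limit of $f_n$ are harmonic on $X$ and on $X'$. They have the boundary values $g_+$ and $g_-$, so the classical maximum principle determines them. This proves (2). If $g_-=0$, the second component vanishes whatever the shadow is, and (1) follows.
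\end{proof}

\begin{remark}
The interior case of this estimate also applies on polyhedral surfaces, using bi-Lipschitz charts at the cone points. For uniform sequences, the convergence of discrete harmonic functions is therefore locally uniform. This includes the primitives of all $2g$ differentials in Theorem~\ref{th:periods}, suitably normalized. In \cite{Gu23}, convergence of Abelian integrals was obtained for orthogonal diagonals.
\end{remark}

\end{document}
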